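\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{introexample}[introtheorem]{Example}
\newtheorem{introdefinition}[introtheorem]{Definition}
\theoremstyle{plain}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{nd}[theorem]{Notations/Definitions}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\renewcommand{\bar}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\End}{End}
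\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ld}{ldim}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ecl}{ecl}
\DeclareMathOperator{\trop}{trop}

\begin{document}

\title[Abstract isomorphisms of Lie groups and real-linear powers]{Abstract isomorphisms of Lie groups \\ and real-linear powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E25, 22E15, 03C60, 11J81, 14T90}
\keywords{solvable Lie groups, abstract isomorphisms, Lie rings, raising to powers, quasiminimality}

\begin{abstract}
If two connected Lie groups are isomorphic as abstract groups, and both are semisimple or both are simply connected and nilpotent, then their Lie algebras are isomorphic as Lie rings. We show that this fails for solvable groups. In a four-parameter family of centreless metabelian Lie groups of dimension six, almost all members are abstractly isomorphic to each other and to a complex Lie group. Yet they have continuum many different Lie rings, none of which admits a complex structure.

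The isomorphisms come from field automorphisms of $\C$. We prove that for almost every real-linear map $A \colon \C \to \C$, the multivalued map $e^z \mapsto e^{Az}$ is conjugate, by such an automorphism, to raising to a complex power.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ and $H$ be connected real Lie groups which become isomorphic once their topologies are forgotten. How closely are their Lie algebras related? An example shows how much one can reasonably ask for.

\begin{introexample} \label{e1}
The groups $\R$ and $\R^2$ are abstractly isomorphic. For a less trivial case, take a complex nilpotent Lie algebra and apply a field automorphism of $\C$ to its structure constants. By the Baker--Campbell--Hausdorff formula, the two simply connected groups are abstractly isomorphic. Since nilpotent Lie algebras have moduli, they need not be isomorphic as Lie groups. In both cases, however, the \emph{Lie rings} are isomorphic, where the Lie ring of a Lie group is its Lie algebra equipped only with addition and bracket.
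\end{introexample}

The problem is therefore whether the abstract group determines the Lie ring. We settle it in the negative, using the following groups.

\begin{introdefinition} \label{d1}
For an $\R$-linear map $A \colon \C \to \C$, let $G_A=\C^2 \rtimes \C$ be the Lie group with multiplication
\[
(x,y;z)(x',y';z')=(x+e^{z}x',\ y+e^{Az}y';\ z+z'),
\]
and let $\g_A$ be its Lie algebra. If $A$ is multiplication by $\lambda \in \C$, we write $G_\lambda$; this is a complex Lie group. We call $A$ \emph{generic} if the four entries of its matrix in the basis $(1,i)$ are exponentially algebraically independent.
\end{introdefinition}

The last notion is recalled in Section \ref{setup}. The non-generic maps form a meagre null set in $\End_\R(\C) \cong \R^4$, and all but countably many $\lambda \in \C$ are exponentially transcendental. For generic $A$, the group $G_A$ is a simply connected, centreless, closed subgroup of $\GL_3(\C)$. Here is the answer to the problem.

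\begin{introtheorem} \label{mainG}
Let $A$ be generic and let $\lambda \in \C$ be exponentially transcendental.
\begin{enumerate}
\item[(i)] The groups $G_A$ and $G_\lambda$ are abstractly isomorphic. In particular, the abstract group $G_A$ is the same for all generic $A$.
\item[(ii)] The Lie ring $\g_A$ is not isomorphic to the Lie ring of any complex Lie group. It is isomorphic to $\g_B$ for at most eight invertible maps $B$.
\end{enumerate}
\end{introtheorem}

Thus one centreless abstract group carries connected Lie group structures with continuum many different Lie rings, and it does not even decide whether the Lie group is complex.

The study of abstract isomorphisms of Lie groups goes back to Cartan \cite{Cartan} and van der Waerden \cite{vdW}, who proved automatic continuity for compact semisimple groups. Freudenthal \cite{Freudenthal} treated absolutely simple groups. For semisimple groups in general, the only source of discontinuity is a field automorphism of $\C$ (Borel--Tits \cite{BT}, Kramer \cite{Kramer}). Further classes, including various semidirect products, are covered by Braun, Hofmann and Kramer \cite{BHK}. For simply connected nilpotent groups, abstract isomorphisms are the same as isomorphisms of Lie rings, by the Mal'cev correspondence; see Tatsuno \cite{Tatsuno} for their finer structure. We know of no earlier pair of abstractly isomorphic connected Lie groups with non-isomorphic Lie rings.

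The group $G_A$ involves the transcendental relation
\[
H_A=\{(e^z,e^{Az}) : z \in \C\} \subseteq (\C^*)^2,
\]
whereas its Lie ring only involves the linear relation $\{(z,Az)\}$. The linear relation allows one to recover the real numbers (Proposition \ref{rings}). Our second theorem implies that the transcendental one does not.

\begin{introtheorem} \label{mainF}
Let $A$ be generic and let $\lambda \in \C$ be exponentially transcendental. There are a field automorphism $\sigma$ of $\C$ and an additive bijection $f \colon \C \to \C$ such that
\[
\sigma(e^z)=e^{f(z)} \quad \text{and} \quad f(Az)=\lambda f(z) \qquad \text{for all } z \in \C.
\]
In particular, $\sigma$ carries $H_A$ onto $H_\lambda$.
\end{introtheorem}

The closest earlier work is that of Gallinaro and Kirby \cite{GK}, which continues Zilber's theory of raising to powers \cite{Zilber03}. They characterise a certain ``powered field'' by four axioms, and they verify the axioms for complex powers using theorems of Bays--Kirby--Wilkie \cite{BKW} and Gallinaro \cite{Gallinaro}. This gives Theorem \ref{mainF} with a second exponentially transcendental scalar in place of $A$. In that case the Lie rings are isomorphic, as in Example \ref{e1}. Non-holomorphic structures of a related kind, namely dense unions of logarithmic spirals, were studied by Zilber \cite{Zilber04} and Caycedo--Zilber \cite{CZ}.

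We use the characterisation from \cite{GK}, and our task is to verify its axioms without holomorphy. There are two difficulties. First, transcendence inequalities must be applied to $z$ and $\bar z$ together, so relations such as ``$z$ is real'' intervene, although they are not part of the structure. We control them by differentiating along the conjugacy class of $A$. Secondly, we must solve systems of equations to which the complex analysis of \cite{Gallinaro} does not apply. Like Gallinaro, we look for solutions near infinity, using tropical geometry. Stokes' theorem on the tropical fan provides a direction in which the system is linear up to a bounded error, and Brouwer's fixed point theorem then solves it.

An uncountable structure is \emph{quasiminimal} if each of its definable subsets in one variable is countable or has countable complement. Marker \cite{Marker} showed that expanding the complex field by any non-constructible semialgebraic set makes $\R$ definable. The closed real-analytic surface $H_A$, which is not complex analytic, behaves quite differently.

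\begin{introcorollary} \label{cor}
Let $A$ be generic. The structure $(\C,+,\cdot,H_A)$ is quasiminimal. The group $G_A$ has a discontinuous automorphism, although every automorphism of its Lie ring is continuous.
\end{introcorollary}

Here is the plan. Section \ref{lie} deals with the Lie rings $\g_A$. Section \ref{setup} states the results on powered fields that we quote. The transcendence axioms are verified in Section \ref{trans} and the solvability axiom in Section \ref{solve}. The proofs are completed in Section \ref{proofs}, and we close with some questions.

\section{The groups and their Lie rings} \label{lie}

\begin{nd}
We write $\kappa$ for complex conjugation, and $(a_{jl})$ for the matrix of $A$ in the basis $(1,i)$. As a real vector space, $\g_A=\n \oplus \C$ with $\n=\C^2$. Both summands are abelian, and $[z,(x,y)]=(zx,(Az)y)$. Put $\Gamma_A=\{(z,Az) : z \in \C\} \subseteq \C \times \C$.
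\end{nd}

If $a_{12} \neq 0$, then $z \mapsto (\Re z,\Re Az)$ is a linear isomorphism $\C \to \R^2$. It follows that $H_A$ is closed, that $G_A$ has trivial centre, and that
\[
(x,y;z) \mapsto \left( \begin{smallmatrix} e^z & 0 & x \\ 0 & e^{Az} & y \\ 0 & 0 & 1 \end{smallmatrix} \right)
\]
is a closed embedding into $\GL_3(\C)$.

The next proof recovers a coefficient ring from the action of a torus on a unipotent group. This is a familiar device; Cornelissen and Karemaker \cite{CK} apply it to groups of adelic points.

\begin{proposition} \label{rings}
Suppose that $A$ is invertible and is neither $\C$-linear nor $\C$-antilinear.
\begin{enumerate}
\item[(i)] If $B$ is invertible and $\psi \colon \g_A \to \g_B$ is an isomorphism of Lie rings, then $\psi$ is $\R$-linear, and $B$ or $B^{-1}$ belongs to $\{A,\kappa A,A\kappa,\kappa A \kappa\}$.
\item[(ii)] The Lie ring $\g_A$ does not underlie a complex Lie algebra.
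\end{enumerate}
\end{proposition}

\begin{proof}
For invertible $B$ we have $[\g_B,\g_B]=\n$, and $\g_B$ acts on $\n$ through $\Gamma_B$. Let $O_B$ be the ring of additive endomorphisms of $\n$ generated by $\Gamma_B$, and let $S_B=\{c \in O_B : c\,\Gamma_B \subseteq \Gamma_B\}$. Both depend only on the Lie ring.

The ring $O_B$ is a real subalgebra of $\C \times \C$ that projects onto both factors. Hence $O_B=\C \times \C$, unless $B \in \{1,\kappa\}$, in which case $O_B \cong \C$. If $O_B=\C \times \C$, then $S_B=\{(c_1,c_2) : Bc_1B^{-1}=c_2\}$, which contains the diagonal copy of $\R$. It is larger only if $B$ normalises the subfield $\C$ of $\End_\R(\C)$, that is, if $B$ is linear or antilinear, and then $S_B \cong \C$. In particular $O_A=\C \times \C$ and $S_A=\R$.

(i) The map $\psi$ induces a ring isomorphism $O_A \to O_B$ taking $\Gamma_A$ to $\Gamma_B$ and $S_A$ to $S_B$. So $O_B=\C \times \C$ and $S_B=\R$. Up to interchanging the factors, this isomorphism is a pair of field automorphisms $(\sigma_1,\sigma_2)$. They preserve $\R$, so they lie in $\{1,\kappa\}$, and $B^{\pm 1}=\sigma_2A\sigma_1$.

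It also follows that $\psi$ is $\R$-linear on $\n$ and on $\g_A/\n$. For $z$ in the second summand, write $\psi(z)=n(z)+z'$ with $n(z) \in \n$. From $[\psi(z),\psi(1)]=0$ we get $[1',n(z)]=[z',n(1)]$. Since $1'$ acts invertibly on $\n$, the map $z \mapsto n(z)$ is $\R$-linear too.

(ii) Let $J$ be multiplication by $i$ for a complex structure. It preserves $\n$ and commutes there with $O_A$. As $\n$ is free of rank one over $O_A$, it acts as an element $j \in O_A$. The identity $[JX,n]=j[X,n]$ shows that $j \in S_A=\R$, which contradicts $j^2=-1$.
\end{proof}

\section{Set-up from powered fields, and generic maps} \label{setup}

\subsection*{Powered fields}

From now on $K=\Q(t)$. We write $\ld_k(X/Y)$ for the dimension of the $k$-span of $X \cup Y$ modulo that of $Y$, and $\td(X/Y)$ for relative transcendence degree. The following notions are taken from \cite{GK}.

\begin{nd}
A \emph{$K$-powered field} consists of a $K$-vector space $V$, a field $F$ of characteristic zero and a homomorphism $\exp \colon V \to F^*$. In all our examples, $F$ is algebraically closed and $\exp$ is surjective. For $\Q$-subspaces $Z \subseteq U \subseteq V$ with $U/Z$ of finite dimension, put
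\[
\delta(U/Z)=\ld_K(U/Z)+\td(\exp U/\exp Z)-\ld_\Q(U/Z).
\]
Let $Z_0$ be the $\Q$-span of the kernel of $\exp$. A $\Q$-subspace $Z \supseteq Z_0$ is \emph{closed} if $\delta(U/Z)>0$ for all such $U \neq Z$.

A \emph{$K$-linear subspace} of $V^N$ is a set $L=\{z : Mz=0\}$, where $M \in K^{d \times N}$ has rank $d$; its dimension is $N-d$. It is \emph{free} if no non-zero rational linear form vanishes on it. Let $W \subseteq (F^*)^N$ be an irreducible subvariety. For an integer matrix $Q$ with $N$ columns, let $W^Q$ be the closure of the image of $W$ under the corresponding monomial map. The pair $(L,W)$ is \emph{rotund} if
\[
\dim Q(L)+\dim W^Q \geq \operatorname{rank} Q \qquad \text{for all } Q.
\]
\end{nd}

\begin{definition}
A $K$-powered field
\begin{enumerate}
\item[(a)] has \emph{cyclic kernel} if the kernel of $\exp$ is infinite cyclic;
\item[(b)] has the \emph{Schanuel property} if $\delta(U/Z_0) \geq 0$ for all $U$;
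\item[(c)] has the \emph{countable closure property} if each countable subset of $V$ lies in a countable closed subspace;
\item[(d)] is \emph{$K$-powers closed} if $\exp(L) \cap W$ is Zariski dense in $W$ for every free and rotund pair $(L,W)$.
\end{enumerate}
\end{definition}

Freeness of a pair also asks that $W$ lies in no coset of a proper subtorus, a condition that we will not need. Allowing translates of $L$ in (d) makes no difference, since one can translate $W$ instead.

\begin{theorem}[Gallinaro--Kirby {\cite[Theorems 1.4 and 1.5]{GK}}] \label{GK}
Up to isomorphism, there is exactly one $K$-powered field $\mathbf{E}^K$ of cardinality continuum that satisfies \textup{(a)--(d)}, and it is quasiminimal. If $\lambda \in \C$ is exponentially transcendental, then $\exp \colon \C \to \C^*$, with $t$ acting on the source by $\lambda$, is isomorphic to $\mathbf{E}^K$.
\end{theorem}

\subsection*{Exponential algebraicity}

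A complex number is \emph{exponentially algebraic} over $X \subseteq \C$ if it is a coordinate of a solution, with non-zero Jacobian determinant, of a system of $n$ polynomial equations over $\Z[X]$ in $z_1,\dots,z_n,e^{z_1},\dots,e^{z_n}$. These numbers form an algebraically closed field $\ecl(X)$ that contains $2\pi i$ and is stable under $\exp$. It is countable if $X$ is, and stable under $\kappa$ if $X$ is. The operator $\ecl$ is a pregeometry \cite{Kirby}, and this gives the notions of exponential transcendence and independence. We need two inequalities, both of which rest on Ax's theorem \cite{Ax}.

\begin{theorem} \label{ineq}
Let $z$ be a finite tuple of complex numbers.
\begin{enumerate}
\item[(i)] \textup{(\cite[Theorem 1.3]{BKW})} If $k$ is the field generated by a finite, exponentially algebraically independent tuple, then $\td(e^z) \geq \ld_\Q(z/2\pi i)-\ld_k(z/2\pi i)$.
\item[(ii)] \textup{(\cite[Theorem 1.2]{Kirby})} If $C=\ecl(C)$ and some coordinate of $z$ lies outside $C$, then $\td(z,e^z/C) \geq \ld_\Q(z/C)+1$.
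\end{enumerate}
\end{theorem}

\begin{lemma} \label{null}
The non-generic maps form a meagre null set in $\End_\R(\C)$.
\end{lemma}

\begin{proof}
Consider the set where a given entry is exponentially algebraic over the other three. It is $\sigma$-compact, being a countable union of projections of locally closed sets. It meets each line parallel to the corresponding axis in a countable set, so it is null by Fubini's theorem. A $\sigma$-compact null set is meagre.
\end{proof}

\begin{definition}
Let $A$ be generic. Its entries are algebraically independent over $\Q$. Hence so are its trace and determinant, and so are its eigenvalues $\alpha,\beta$. Therefore $t \mapsto A$ embeds $K$ into $\End_\R(\C)$. We denote by $\C_A$ the $K$-powered field $\exp \colon \C \to \C^*$ in which $t$ acts on the source by $A$.
\end{definition}

Clearly $\C_A$ satisfies (a), with $Z_0=2\pi i\,\Q$. We fix a generic $A$ for the next two sections.

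\section{Transcendence and complex conjugation} \label{trans}

\begin{proposition} \label{schanuel}
The powered field $\C_A$ has the Schanuel property and the countable closure property.
\end{proposition}

\begin{proof}
Put $u_1(z)=\Re z$ and $u_2(z)=i\Im z$, and let $u(z)$ be the column with these entries. Then
\[
u(Az)=\Lambda\, u(z), \qquad \text{where } \Lambda=\begin{pmatrix} a_{11} & -ia_{12} \\ ia_{21} & a_{22} \end{pmatrix}.
\]
The entries of $\Lambda$ are exponentially algebraically independent. Let $k$ be the field that they generate over $\Q$.

We treat two cases together. Either $Z=Z_0$, or $Z=\ecl(X)$ for a countable $\kappa$-stable set $X$ containing the entries of $A$. In both cases $Z$ is $\kappa$-stable. For a $\Q$-subspace $Y \supseteq Z$ with $Y/Z$ of finite dimension, we have
\begin{equation} \label{input}
\td(e^Y/e^Z) \geq \ld_\Q(Y/Z)-\ld_k(Y/Z)+\varepsilon(Y),
\end{equation}
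where $\varepsilon(Y)=1$ if we are in the second case and $Y \neq Z$, and $\varepsilon(Y)=0$ otherwise. In the first case, this is Theorem \ref{ineq}(i). In the second case it follows from Theorem \ref{ineq}(ii), because $k \subseteq Z$ gives $\td(Y/Z) \leq \ld_k(Y/Z)$.

Let $U \supseteq Z$ with $U/Z$ of finite dimension, and put
\[
Y_+=U+\bar U=u_1(U)+u_2(U), \qquad Y_-=U \cap \bar U=(U \cap \R)+(U \cap i\R).
\]
The space $Y_-$ records the relations that are invisible in $\C_A$. The next lemma shows that they cost nothing.

\begin{lemma} \label{deriv}
We have $\ld_k(Y_+/Z)+\ld_k(Y_-/Z) \leq 2\ld_K(U/Z)$.
\end{lemma}

\begin{proof}
Let $D=\C/kZ$, a vector space over $k$. Let $K$ act on $D^2$ through $t \mapsto \Lambda$. The map $\C \to D^2$ induced by $u$ is $K$-linear. It vanishes on $Z$, and hence on $KZ$.

Choose $e_1,\dots,e_m \in U$ forming a $K$-basis of $KU$ modulo $KZ$, so that $m=\ld_K(U/Z)$. For $z \in U$, write $z \equiv \sum_j f_je_j$ modulo $KZ$ with $f_j \in K$, and form the $2 \times 2m$ matrix
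\[
P(z)=\bigl(f_1(\Lambda) \mid \dots \mid f_m(\Lambda)\bigr),
\]
with rows $P_1(z),P_2(z) \in k^{2m}$. Let $\varphi \colon k^{2m} \to D$ be the $k$-linear map that multiplies a row by the column obtained by stacking $u(e_1),\dots,u(e_m)$. Then $\varphi(P_l(z))=u_l(z)$ in $D$ for $l=1,2$. Consequently
\begin{equation} \label{plus}
\ld_k(Y_+/Z) \leq 2m-\dim \ker \varphi.
\end{equation}

Choose $x_1,\dots,x_r \in U \cap \R$ and $y_1,\dots,y_s \in U \cap i\R$ whose images together form a basis of the $k$-span of $Y_-$ in $D$. The $r+s$ rows $P_2(x_a)$ and $P_1(y_b)$ lie in $\ker \varphi$. By \eqref{plus}, it suffices to show that they are linearly independent. So suppose that
\begin{equation} \label{rel}
\sum_a c_aP_2(x_a)+\sum_b d_bP_1(y_b)=0 \qquad (c_a,d_b \in k).
\end{equation}

Let $S$ be a rational $2 \times 2$ matrix. Since the entries of $\Lambda$ are algebraically independent, there is a derivation $\partial$ of $k$ with $\partial \Lambda=S\Lambda-\Lambda S$. Applying $\partial$ entrywise and taking the commutator with $S$ are two derivations of the matrix ring that agree on $\Lambda$. They therefore agree on $f(\Lambda)$ for every $f \in K$, so that
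\[
\partial P(z)=S\,P(z)-P(z)\,S^{\oplus m}.
\]
Now differentiate \eqref{rel}. The terms containing $S^{\oplus m}$ cancel, by \eqref{rel} itself. The terms containing $\partial c_a$ or $\partial d_b$ lie in $\ker \varphi$. Hence
\[
\sum_a c_a\,\bigl(SP(x_a)\bigr)_2+\sum_b d_b\,\bigl(SP(y_b)\bigr)_1 \in \ker \varphi.
\]
For $S=\left( \begin{smallmatrix} 0&0\\1&0 \end{smallmatrix} \right)$ this says that $\sum c_aP_1(x_a) \in \ker \varphi$, that is, $\sum c_ax_a=0$ in $D$. For $S=\left( \begin{smallmatrix} 0&1\\0&0 \end{smallmatrix} \right)$ it says likewise that $\sum d_by_b=0$ in $D$. So all $c_a$ and $d_b$ vanish.
\end{proof}

We return to the proposition. Conjugation is a field automorphism that commutes with $\exp$, so $\td(e^{\bar U}/e^Z)=\td(e^U/e^Z)$. Also $\ld_\Q(Y_+/Z)+\ld_\Q(Y_-/Z)=2\ld_\Q(U/Z)$. Submodularity of transcendence degree, \eqref{input} and Lemma \ref{deriv} now give
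\begin{align*}
2\td(e^U/e^Z) &\geq \td(e^{Y_+}/e^Z)+\td(e^{Y_-}/e^Z) \\
&\geq 2\ld_\Q(U/Z)-2\ld_K(U/Z)+\varepsilon(Y_+).
\end{align*}
In other words, $2\delta(U/Z) \geq \varepsilon(Y_+)$. In the first case, this is the Schanuel property. In the second case, it says that the countable space $Z$ is closed, and $X$ can be chosen to contain any given countable set.
\end{proof}

\section{Tropical cones and solutions at infinity} \label{solve}

\begin{proposition} \label{closed}
Let $L$ be a free $K$-linear subspace of $\C_A^N$, and let $W \subseteq (\C^*)^N$ be an irreducible subvariety such that $(L,W)$ is rotund. Then $\exp(L) \cap W$ is Zariski dense in $W$.
\end{proposition}

The proof takes up this section. Write $L=\ker M$ with $M \in K^{d \times N}$ of rank $d$. We may assume that $d \geq 1$. Fix a Laurent polynomial $g$ that does not vanish identically on $W$. We must find $z \in L$ with $e^z \in W$ and $g(e^z) \neq 0$.

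\subsection*{Linear algebra}

Note that $L$ is a real subspace of $\C^N$, but in general not a complex one. Let $L_\alpha,L_\beta \subseteq \C^N$ be the kernels of the complex matrices $M(\alpha)$ and $M(\beta)$. Since $\alpha$ and $\beta$ are transcendental, substituting them for $t$ preserves the rank of every matrix over $K$. Put $R=\Re(L) \subseteq \R^N$. A subscript $\C$ denotes the complex span of a subspace of $\R^N$.

\begin{lemma} \label{real}
We have $R_\C=L_\alpha+L_\beta$. If $T \subseteq \R^N$ is a rational subspace of dimension less than $d$, then $L_\alpha+T_\C \subsetneq R_\C+T_\C$.
\end{lemma}

\begin{proof}
Complexify the real plane on which $A$ acts, and choose eigenvectors $e_\alpha,e_\beta$. The complexification of $L$ is $(L_\alpha \otimes e_\alpha) \oplus (L_\beta \otimes e_\beta)$. The kernel of the form $\Re$ is not an eigenline of $A$, because $a_{12} \neq 0$. So the complexification of $\Re$ vanishes on neither eigenvector, and the first claim follows.

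If the second claim fails, then $L_\beta+T_\C \subseteq L_\alpha+T_\C$. These two spaces arise from one proper subspace of $K^N$ by the substitutions $t \mapsto \beta$ and $t \mapsto \alpha$, so they are equal. Every entry $f \in K$ of the reduced echelon basis of the annihilator of that subspace then satisfies $f(\alpha)=f(\beta)$. By algebraic independence, $f \in \Q$. Thus a non-zero rational form vanishes on $L$, contrary to freeness.
\end{proof}

At a smooth point $w \in W$, let $\Theta_w \subseteq \C^N$ be the tangent space of $\log W$. The next lemma is a standard consequence of Ax's theorem (compare \cite{KirbyBlur}, \cite{Gallinaro}).

\begin{lemma} \label{ax}
We have $\Theta_w+L_\alpha=\C^N$ for all $w$ in a dense Zariski open subset of $W$.
\end{lemma}

\begin{proof}
Let $r$ be the generic rank of the locally defined holomorphic map $M(\alpha)\log$ on $W$. We must show that $r \geq d$. Choose a small open subset of the smooth locus, isomorphic to a product of balls $\Omega \times \Omega'$, on which the fibres of this map are the sets $\{p\} \times \Omega'$. They have dimension $\dim W-r$.

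For $m \in \Z^N$, the points $p$ such that $m \cdot \log$ is constant on $\{p\} \times \Omega'$ form an analytic subset of $\Omega$. Let the rows of $Q$ be a basis of the group of those $m$ for which this subset is all of $\Omega$, and let $s=\operatorname{rank} Q$. By Baire's theorem, we can choose a point $w$ whose fibre $\Phi$ avoids all the other subsets, and at which $W \to W^Q$ has rank $\dim W^Q$.

Let $z=(z_1,\dots,z_N)$ be the logarithms of the coordinates, as functions on $\Phi$. Modulo constants, they span a $\Q$-space of dimension $N-s$. Ax's theorem \cite[Theorem 3]{Ax} says that $\td(z,e^z/\C)$ is at least this dimension plus the rank of $dz$, so
\[
\td(z,e^z/\C) \geq N-s+\dim W-r.
\]
On the other hand, $z$ takes its values in a translate of $L_\alpha \cap \ker Q$, and $e^z$ in the component through $w$ of a fibre of $W \to W^Q$. Using rotundity, we find
\[
\td(z,e^z/\C) \leq \bigl(N-d-\dim Q(L)\bigr)+\bigl(\dim W-\dim W^Q\bigr) \leq N-d+\dim W-s.
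\]
Hence $r \geq d$.
\end{proof}

Choose a point $w$ as in the lemma with $g(w) \neq 0$, and a complement to $L_\alpha$ inside $\Theta_w$. Intersect $W$ with a suitable affine subspace through $w$, and take the component through $w$. In this way we may assume from now on that
\begin{equation} \label{transv}
\dim W=d, \qquad \Theta_w \oplus L_\alpha=\C^N, \qquad g(w) \neq 0.
\end{equation}
Rotundity will not be used again.

\subsection*{The tropical fan}

For a rational cone $\xi$, let $T_\xi$ be its real span. A rational fan of pure dimension $d$, with weights $m_\xi>0$ on its maximal cones, is \emph{balanced} if
\[
\sum_{\xi \supset \tau} m_\xi\, n_{\xi/\tau} \in T_\tau
\]
for each cone $\tau$ of dimension $d-1$. Here $n_{\xi/\tau}$ is a lattice point of $\xi$ that generates the lattice of $T_\xi$ modulo that of $T_\tau$. The star of a cone $\tau$ in a balanced fan is a balanced fan in $\R^N/T_\tau$.

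Let $\trop(W) \subseteq \R^N$ be the tropicalisation of $W$, for the trivial valuation on $\C$. We use three facts from \cite[Sections 3.2 and 3.3]{MS}.
\begin{enumerate}
\item[(T1)] The set $\trop(W)$ consists of the coordinatewise valuations of the points of $W$ over the field of Hahn series $\C((s^\R))$.
\item[(T2)] It is the support of a balanced fan $\Sigma$ of pure dimension $d$, whose cones we may take to be strongly convex.
\item[(T3)] For each integer matrix $Q$, we have $\trop(W^Q)=Q(\trop(W))$.
\end{enumerate}

We first isolate a statement about fans.

\begin{lemma} \label{stokes}
Let $\Sigma'$ be a balanced fan of pure dimension $d' \geq 1$ in $\R^n$. Let $S \subseteq \C^n$ be a complex subspace of codimension $d'$, and let $R' \subseteq \R^n$ be a real subspace with $S \subsetneq R'_\C$. Call a maximal cone $\xi$ transverse if $(T_\xi)_\C \oplus S=\C^n$. If there is a transverse cone, then some transverse cone contains a non-zero point of $R'$.
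\end{lemma}

\begin{proof}
Choose a basis $\ell_1,\dots,\ell_{d'}$ of the annihilator of $S$ such that $\ell_1,\dots,\ell_e$ are real and form a basis of the annihilator of $R'$. By hypothesis $e<d'$. Put $\omega=d\ell_1 \wedge \dots \wedge d\ell_{d'}$. For an oriented cone $\xi$, let $b_\xi$ be the positive generator of the top exterior power of $T_\xi \cap \Z^n$. A maximal cone $\xi$ is transverse exactly when $\omega(b_\xi) \neq 0$.

Suppose that the transverse cones meet $R'$ only in $0$. Then $(\ell_1,\dots,\ell_e)$ is a proper map on each of them. Choose a smooth, compactly supported function $\chi \geq 0$ on $\R^e$ with $\chi(0)>0$, and put
\[
\eta=\chi(\ell_1,\dots,\ell_e)\ \bar\ell_{d'}\ d\bar\ell_1 \wedge \dots \wedge d\bar\ell_{d'-1}.
\]
This form has compact support on each transverse cone. Since $\ell_1,\dots,\ell_e$ are real and $e \leq d'-1$, we have $d\eta=\pm\chi\,\bar\omega$. Summing over the transverse cones, we obtain
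\[
\sum_\xi m_\xi\, \omega(b_\xi) \int_\xi d\eta=\pm \sum_\xi m_\xi\, |\omega(b_\xi)|^2 \int_\xi \chi\ d\mathrm{vol} \neq 0,
\]
where the volume is normalised by the lattice. By Stokes' theorem, the left hand side equals
\[
-\sum_\tau \omega\Bigl( \sum_{\xi \supset \tau} m_\xi\, n_{\xi/\tau} \wedge b_\tau \Bigr) \int_\tau \eta,
\]
where $\tau$ runs over the facets of transverse cones. The inner sum may be taken over all maximal cones containing $\tau$, since the non-transverse ones contribute zero. By balancing it vanishes, and this is a contradiction.
\end{proof}

Call a maximal cone $\xi$ of $\Sigma$ \emph{good} if $(T_\xi)_\C \oplus L_\alpha=\C^N$. Equivalently, the determinant of $M$ on a rational basis of $T_\xi$ is a non-zero element of $K$.

\begin{lemma} \label{direction}
There are a good cone $\xi$ and a point $v \in \xi \cap R$ that lies in no proper rational subspace of $T_\xi$.
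\end{lemma}

\begin{proof}
We first show that good cones exist. The determinant of $M(t)$ on $\Theta_w$ is a rational function of $t$, which is non-zero at $\alpha$ by \eqref{transv}. So it is non-zero at some $q \in \Q$ where $M$ has no pole. Let $Q$ be a non-zero multiple of $M(q)$ with integer entries. The monomial map $W \to (\C^*)^d$ given by $Q$ has invertible differential at $w$, so it is dominant. By (T3), $Q$ is injective on $T_\xi$ for some maximal cone $\xi$. The determinant of $M$ on $T_\xi$ is then non-zero at $q$, so $\xi$ is good.

Among the faces of good cones whose relative interior meets $R$, choose a face $\tau$ of maximal dimension; the face $\{0\}$ is one candidate. Let $v_0 \in R$ lie in the relative interior of $\tau$. Suppose that $\dim \tau<d$. We apply Lemma \ref{stokes} to the star of $\tau$ and to the images of $L_\alpha$ and $R$ modulo $T_\tau$. The image of $L_\alpha$ has codimension $d-\dim \tau$, the strict inclusion holds by Lemma \ref{real}, and the transverse cones are the images of the good cones containing $\tau$. We obtain a good cone $\xi \supset \tau$ and a point $p \in R \cap (\xi+T_\tau)$ with $p \notin T_\tau$. For large $n$, we have $p+nv_0 \in \xi$. The smallest face of $\xi$ containing $p+(n+1)v_0 \in R$ then contains $v_0$, and hence strictly contains $\tau$. This contradicts the choice of $\tau$.

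So $R$ meets the relative interior of a good cone $\xi$, in an open subset of $R \cap T_\xi$. Since $L_\alpha \subseteq R_\C$ and $\xi$ is good, we have $R_\C=L_\alpha \oplus (R \cap T_\xi)_\C$. If $R \cap T_\xi$ lay in a proper rational subspace $T$ of $T_\xi$, we would get $R_\C+T_\C=L_\alpha+T_\C$, contrary to Lemma \ref{real}. Therefore the countably many proper rational subspaces of $T_\xi$ do not cover that open subset.
\end{proof}

\subsection*{Solving the equations}

Fix $\xi$ and $v$ as in Lemma \ref{direction}. The coordinates of $v$ span a $\Q$-vector space of dimension $d$.

\begin{lemma} \label{chart}
There are a matrix $E \in \Z^{N \times d}$ with column space $T_\xi$, a vector $\nu \in \R_{>0}^d$ with $v=E\nu$, a real number $c$, and a bounded holomorphic map $h$ from $\Omega=\{\zeta \in \C^d : \Re \zeta_l<c \text{ for all } l\}$ to $\C^N$, with the following property. For all $\zeta \in \Omega$, the point $\exp(E\zeta+h(\zeta))$ lies in $W$ and is not a zero of $g$.
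\end{lemma}

\begin{proof}
By (T1), $v$ is the valuation of a point of $W$ over $\C((s^\R))$. Elements with $\Q$-linearly independent valuations are algebraically independent over $\C$, so this point is a generic point of $W$. We obtain a real valuation $\mathrm{val}$ on $\C(W)$, trivial on $\C$, whose values on the coordinate functions $w_1,\dots,w_N$ are the coordinates of $v$.

By resolution of singularities, there is a smooth projective model $X$ of $\C(W)$ on which the divisors of $w_1,\dots,w_N,g$ are supported in one simple normal crossings divisor. Let $x \in X$ be the centre of $\mathrm{val}$. Let $q_1,\dots,q_r$ be local equations of the components of the divisor through $x$, so $r \leq d$, and put $\nu_l=\mathrm{val}(q_l)>0$. Each of $w_1,\dots,w_N,g$ is a unit at $x$ times a Laurent monomial in the $q_l$. Let $E \in \Z^{N \times r}$ be the matrix of exponents of the $w_j$. Then $v=E\nu$.

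Since the coordinates of $v$ span a $\Q$-space of dimension $d$, we get $r=\operatorname{rank} E=d$. Thus $x$ is a closed point with local coordinates $q_1,\dots,q_d$. The column space of $E$ is the smallest rational subspace containing $v$, which is $T_\xi$. On a small polydisc around $x$, the units have bounded holomorphic logarithms. Substituting $q_l=e^{\zeta_l}$ gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{closed}]
Since $\xi$ is good, $ME \in \GL_d(K)$. Let $\Pi \colon \C^N \to \C^d$ be the $\R$-linear map given by the matrix $(ME)^{-1}M$, with $t$ acting by $A$. Its kernel is $L$, and $\Pi E$ is the identity. As $E\nu \in R$, there is $\theta \in \R^N$ with $E\nu+i\theta \in L$. This means that $\Pi(i\theta)=-\nu$.

For each $n \geq 1$, choose $m_n \in \Z^N$ such that $2\pi m_n+n\theta$ is bounded independently of $n$. Then $\Pi(2\pi i m_n)-n\nu$ is bounded. Hence there is a constant $\rho$ such that, for every $n$, the continuous map
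\[
\Omega \to \C^d, \qquad \zeta \mapsto -\Pi\bigl(h(\zeta)+2\pi i m_n\bigr)
\]
takes its values in the closed ball of radius $\rho$ around $-n\nu$. All coordinates of $\nu$ are positive, so this ball lies in $\Omega$ when $n$ is large. By Brouwer's theorem, the map then has a fixed point $\zeta$. Put $z=E\zeta+h(\zeta)+2\pi i m_n$. We have $\Pi z=0$, so $z \in L$. By Lemma \ref{chart}, $e^z \in W$ and $g(e^z) \neq 0$.
\end{proof}

\section{Proofs of Theorems \ref{mainG} and \ref{mainF}} \label{proofs}

\begin{proof}[Proof of Theorem \ref{mainF}]
The powered field $\C_A$ has cardinality continuum and cyclic kernel. It satisfies (b) and (c) by Proposition \ref{schanuel}, and (d) by Proposition \ref{closed}. By Theorem \ref{GK}, it is isomorphic to $\mathbf{E}^K$, and hence to the powered field in which $t$ acts by $\lambda$. An isomorphism between these two consists of a $K$-linear bijection $f$ and a field automorphism $\sigma$ with $\sigma \circ \exp=\exp \circ f$. This is the assertion.
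\end{proof}

\begin{proof}[Proof of Theorem \ref{mainG}]
Take $\sigma$ and $f$ as in Theorem \ref{mainF}. Then $\sigma(e^z)=e^{f(z)}$ and $\sigma(e^{Az})=e^{\lambda f(z)}$, so
\begin{equation} \label{iso}
(x,y;z) \mapsto (\sigma(x),\sigma(y);f(z))
\end{equation}
is a group isomorphism $G_A \to G_\lambda$. This proves (i). A generic map has algebraically independent entries, so it is invertible and is neither linear nor antilinear. Hence (ii) follows from Proposition \ref{rings}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The set $H_A$ is definable in $\C_A \cong \mathbf{E}^K$, which is quasiminimal. Automorphisms of the Lie ring $\g_A$ are $\R$-linear by Proposition \ref{rings}.

Choose a real exponentially transcendental $\lambda$. Complex conjugation is an automorphism of the powered field attached to $\lambda$. By Theorem \ref{mainF}, it gives an automorphism $(f,\sigma)$ of $\C_A$ in which $\sigma$ has order two, and \eqref{iso} turns this into an automorphism of $G_A$. If that automorphism were continuous, then $\sigma=\kappa$. The additive map $f-\kappa$ would take its values in $2\pi i\,\Z$, so it would vanish, since $\C$ is divisible. But $f$ commutes with $A$, whereas $\kappa$ does not, because $a_{12} \neq 0$.
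\end{proof}

\begin{remark}
Some genericity is necessary in Theorem \ref{mainG}(i). For invertible $B$, the commutator subgroup of $G_B$ is $\C^2$. Consider the condition that some element outside the commutator subgroup acts on it by an operator satisfying a non-zero polynomial over $\Z$. This is an invariant of the abstract group. It says that $e^z$ and $e^{Bz}$ are both algebraic for some $z \neq 0$, and this holds for a dense set of $B$, already with $z=\log 2$.

It fails for generic $A$. Indeed, for such a $z$, the Schanuel property gives $\ld_\Q(z,Az/Z_0) \leq \ld_K(z/Z_0)$. If $z \notin KZ_0$, this reads $2 \leq 1$. If $z \in KZ_0$, it gives $z,Az \in Z_0$, and so $z=0$.
\end{remark}

\section{Discussion}

Several questions about abstract isomorphisms of solvable Lie groups remain.
\begin{enumerate}
\item Is six the smallest dimension in which a connected Lie group can fail to determine its Lie ring?
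\item Theorem \ref{mainG} applies to almost every $A$, but we have not exhibited one. Does it hold for an explicit $A$? Only Section \ref{trans} uses exponential independence; Section \ref{solve} needs just $a_{12} \neq 0$ and the algebraic independence of the eigenvalues.
\item Is the Lie ring an abstract invariant of connected solvable Lie groups all of whose roots are real?
\item Is the dimension an abstract invariant of centreless connected Lie groups?
\item Which connected Lie groups have only continuous automorphisms? By Corollary \ref{cor}, it is not enough that the centre is trivial and the Lie ring has only continuous automorphisms.
\end{enumerate}

\end{document}
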